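\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\Od}{\mathcal O}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{The weak field limit of $f(R,\mathcal G)$ gravity to all orders: solution and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the weak field equations of analytic $f(R,\mathcal G)$ gravity beyond the Newtonian limit, assuming $f_{RR}(0,0)\ge0$. In terms of Green's functions, we obtain the Post Newtonian metric of an arbitrary source and the metric of a static spherical fluid body to all orders. We then classify the theories for which the latter series converges. Apart from General Relativity, it converges for every body if and only if $f_{RR}(0,0)>0$ and $f_{RR}f_{\mathcal G\mathcal G}-f_{R\mathcal G}^2\equiv0$, and its sum is then an exact solution. In every other theory the series for the total mass diverges for a generic smooth density. For every nonlinear $f(\mathcal G)$ correction, the vacuum field also has a divergent expansion in the mass at almost every radius.
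\end{abstract}
\maketitle

\section{Introduction}

General Relativity (GR) agrees with all Solar System experiments. However, the accelerated expansion of the Universe and the lack of a quantum completion suggest that its action may be part of a more general one. Extended Theories of Gravity explore this possibility by adding curvature invariants \cite{rev}. A much studied class has as Lagrangian a function $f(R,\G)$ of the Ricci scalar and of the Gauss-Bonnet invariant \cite{Cognola}.

Such theories are tested through their weak field expansion \cite{Will}. The Post Newtonian (PN) limit is known for $f(R)$ gravity \cite{NJ,Stabile}, for scalar-tensor gravity with a potential \cite{Hohmann} and for scalar Gauss-Bonnet gravity \cite{SB}. For general $f(R,\G)$, De Laurentis and Lopez-Revelles \cite{DL} expanded the field equations to order $(v/c)^6$ and solved them at Newtonian order with Green's functions. Wu and Ma \cite{WM} reached order $(v/c)^4$ for spherical vacuum fields. Perturbative corrections to the Schwarzschild metric for $f(\G)$ and related Lagrangians were computed in \cite{DT,Cardoso}.

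These works stop at a finite order, and so do not decide whether the series defines a solution. In GR, weak field solutions have been constructed by the implicit function theorem \cite{Lott,ABS}, and both convergent and divergent expansions are known \cite{Rendall,Damgaard}. Divergence has also been observed for black holes of cubic gravity \cite{Cano}. For $f(R,\G)$ gravity, De Felice, Suyama and Tanaka \cite{DFT,DST} showed that curved backgrounds generically carry a ghost, whose mass diverges in the flat limit, unless
\begin{equation}\label{hess}
\mathcal H\equiv f_{RR}f_{\G\G}-f_{R\G}^2
\end{equation}
vanishes. To our knowledge, the convergence of the weak field series has not been determined for these theories.

In this paper we extend the solution of \cite{DL} to PN order for arbitrary sources, and to all orders for static spherical bodies. Our main result is that, apart from GR, the all-order series converges for every body exactly when $f_{RR}(0,0)>0$ and $\mathcal H\equiv0$. The condition $\mathcal H\equiv0$ alone is not enough, as $R+R^3$ and $R+\G^2$ show.

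Sect.~II contains the field equations, and Sect.~III their solution. The convergence criterion is proved in Sect.~IV. The special cases $f(R)$ and $f(\G)$ are treated in Sect.~V, and conclusions are drawn in Sect.~VI. Two calculations are collected in the Appendices.

\section{$f(R,\mathcal G)$ gravity: the field equations and the weak field limit}

\subsection{Field equations}

We use signature $(-,+,+,+)$ and $G_N=c=1$. The action is
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,f(R,\G)+S_{\rm matter},\qquad
\G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}.
\end{equation}
The function $f$ is real analytic near $(0,0)$, with $f(0,0)=0$ and $f_R(0,0)=1$. A term linear in $\G$ is topological, so we set $f_\G(0,0)=0$. We write
\begin{equation}
a=f_{RR}(0,0),\qquad b=f_{R\G}(0,0),\qquad a_3=f_{RRR}(0,0),
\end{equation}
and assume $a\ge0$, since for $a<0$ flat space has a tachyon. Define
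\begin{equation}\label{aux}
F=1+\phi=f_R,\qquad \xi=f_\G,\qquad \V=Rf_R+\G f_\G-f,\qquad\text{so that}\quad d\V=R\,d\phi+\G\,d\xi .
\end{equation}
The field equations and their trace are
\begin{gather}
FG^\mu{}_\nu+(\delta^\mu_\nu\Box-\nabla^\mu\nabla_\nu)\phi+\Xi^\mu{}_\nu+\tfrac12\delta^\mu_\nu\V=8\pi T^\mu{}_\nu,
\qquad \Xi^\mu{}_\nu=\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\tau}R_{\beta\gamma}{}^{\sigma\tau}\nabla_\alpha\nabla^\rho\xi,\label{fe}\\
3\Box\phi-FR+2\V+\Xi=8\pi T,\qquad \Xi=-4G^{\mu\nu}\nabla_\mu\nabla_\nu\xi .\label{tr}
\end{gather}

\subsection{The Post Newtonian limit}

Consider a smooth source of compact support, without any symmetry. As usual, $T^{00}=\Od(2)$, $T^{0i}=\Od(3)$, $T^{ij}=\Od(4)$, and a time derivative adds one order. Then $R=\Od(2)$, $\G=\Od(4)$ and
\begin{equation}\label{ord}
\phi=aR+b\G+\tfrac12a_3R^2+\Od(6),\qquad \xi=bR+\Od(4),\qquad \V=\tfrac12aR^2+\Od(6).
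\end{equation}
In \cite{DL} the harmonic gauge is imposed on $g_{\mu\nu}$ together with an isotropic $g_{ij}$. This forces the two Newtonian potentials to coincide, which they do not when $a>0$. We therefore derive the equations anew. As is customary in scalar-tensor theories, we fix the gauge on $\tilde g_{\mu\nu}=Fg_{\mu\nu}$.

Put $F=e^{2\psi}$. Equation (\ref{fe}) becomes $\tilde G_{\mu\nu}=8\pi\tilde T_{\mu\nu}$, where
\begin{equation}\label{Tt}
8\pi\tilde T_{\mu\nu}=F^{-1}\big(8\pi T_{\mu\nu}-\Xi_{\mu\nu}-\tfrac12g_{\mu\nu}\V\big)+6\partial_\mu\psi\partial_\nu\psi-3g_{\mu\nu}(\nabla\psi)^2
\end{equation}
has the same orders as $T_{\mu\nu}$. For such a source, the PN solution of Einstein's equations in harmonic gauge is \cite{DSX} $\tilde g_{00}=-e^{-2W}$, $\tilde g_{0i}=-4W_i$, $\tilde g_{ij}=e^{2W}\delta_{ij}$, with
\begin{equation}\label{dsx}
(\triangle-\partial_t^2)W=-4\pi(\tilde T^{00}+\tilde T^{kk}),\qquad \triangle W_i=-4\pi\tilde T^{0i}.
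\end{equation}
The physical metric is therefore
\begin{equation}\label{met}
g_{00}=-e^{-2(W+\psi)}+\Od(6),\qquad g_{0i}=-4W_i+\Od(5),\qquad g_{ij}=[1+2(W-\psi)]\delta_{ij}+\Od(4).
\end{equation}

Let $[u,v]=\triangle u\triangle v-\partial_i\partial_ju\,\partial_i\partial_jv$. At leading order, the Einstein tensor of the slices is $(\delta_{ij}\triangle-\partial_i\partial_j)(W-\psi)$, and $G_{ij}=-2(\delta_{ij}\triangle-\partial_i\partial_j)\psi$. Hence, at $\Od(4)$,
\begin{equation}
\Xi^0{}_0=-4[W-\psi,\xi],\qquad \Xi=8[\psi,\xi],\qquad \Xi_{00}+\Xi_{kk}=8[W,\xi],\qquad \G=8[\psi,\psi]-8[W,W].
\end{equation}
The gradient terms of Eq.~(\ref{Tt}) cancel in $\tilde T^{00}+\tilde T^{kk}$. With $\sigma=T^{00}+T^{kk}$, Eq.~(\ref{dsx}) gives
\begin{equation}\label{W}
(\triangle-\partial_t^2)W=-4\pi\sigma+S_W,\qquad S_W=24\pi\sigma\psi+\tfrac14aR^2+4b[W,R].
\end{equation}

For the scalar we use $\Box\phi=2F^2\tilde\Box\psi$ and $FR-2\V=R+\Od(6)$. Up to $\Od(6)$, the trace equation reads
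\begin{equation*}
R=6(1+4\psi-2W)(\triangle-\partial_t^2)\psi+\Xi-8\pi T,\qquad T=-\sigma+2T^{kk}+2(W+\psi)\sigma .
\end{equation*}
Insert this in $2\psi+2\psi^2=aR+b\G+\frac12a_3R^2$. In the $\Od(4)$ terms, use the leading relations $2\psi=aR$ and $3a\triangle\psi=\psi-4\pi a\sigma$. The result is
\begin{gather}
(1-3a\triangle+3a\partial_t^2)\psi=4\pi a\sigma+S_\psi,\label{psi}\\
S_\psi=-8\pi a(3\sigma\psi+T^{kk})-2W\psi+3\psi^2+\tfrac14a_3R^2-4b[W,W]+12b[\psi,\psi].\nonumber
\end{gather}

\subsection{Static bodies}

To go to all orders we consider a perfect fluid of density $\rho$ and pressure $P$, with
\begin{equation}
g=-e^{2\nu}dt^2+B^{-1}dr^2+r^2d\Omega^2 .
\end{equation}
We introduce
\begin{equation}
\vartheta=r\partial_r,\qquad w=\frac{1-B}{r^2},\qquad K=w+\tfrac12\vartheta w,\qquad (p,q,y)=\frac Br\,\partial_r(\nu,\phi,\xi).
\end{equation}
The sectional curvatures of the $(\theta,\varphi)$, $(r,\theta)$, $(t,\theta)$ and $(t,r)$ planes are, respectively, $w$, $K$, $-p$ and $-p-\vartheta p-r^2p(p+K)/B$. It follows that
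\begin{align}
R&=\mathcal R\equiv2(3+\vartheta)(w-p)-2r^2p(p+K)/B,\label{R}\\
\G&=-8(3+\vartheta)(wp)-8r^2wp(p+K)/B.\label{G}
\end{align}
The $(t,t)$ and $(r,r)$ field equations are
\begin{align}
8\pi\rho&=\mathcal E_t\equiv F(3+\vartheta)w-(3+\vartheta)(q+4wy)-\frac{r^2K}{B}(q+4wy)-\tfrac12\V,\label{tt}\\
8\pi P&=\mathcal E_r\equiv F(2p-w)+2q-8py+\frac{r^2p}{B}(q+4wy)+\tfrac12\V.\label{rr}
\end{align}
The angular equations follow from these, the Bianchi identity and the hydrostatic equation $\partial_rP=-(\rho+P)\partial_r\nu$.

We specify the body invariantly, by its density as a function of the enclosed proper volume $4\pi s^3/3$. Thus $r^2dr/\sqrt B=s^2ds$, and we take $s=|{\bf x}|$ as radial coordinate. A prime denotes $\partial_s$, and $\triangle$ is the flat Laplacian in ${\bf x}$. With $z=(r/s)^3$ and $D=3+s\partial_s$,
\begin{gather}
Dz=3\sqrt B,\qquad \vartheta=\frac{z}{\sqrt B}\,s\partial_s,\qquad \frac Br\partial_r=\sqrt B\,z^{1/3}\,\frac1s\partial_s,\label{z}\\
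\nu=-\int_s^\infty\frac{sp\,ds}{\sqrt B\,z^{1/3}},\qquad P=e^{-\nu}\int_s^\infty\rho\,e^\nu\nu'\,ds.\label{nuP}
\end{gather}
We set
\begin{equation}
\rho=\ve\varrho(s),
\end{equation}
where $\varrho$ is smooth on $\mathbb R^3$ and vanishes for $s\ge L$. The \emph{weak field series} is the expansion in $\ve$, and $u_n$ denotes the coefficient of $\ve^n$ in a quantity $u$. It is the term of order $(v/c)^{2n}$, so the three limits considered in \cite{DL} are $n=1,2,3$.

\section{Solving the field equations}

\subsection{The Post Newtonian limit for an arbitrary source}

Let $\Y=(1-3a\triangle)^{-1}$. This is the identity for $a=0$, and otherwise
\begin{equation}
(\Y u)({\bf x})=\int d^3x'\,\frac{e^{-|{\bf x}-{\bf x}'|/\lambda}}{4\pi\lambda^2|{\bf x}-{\bf x}'|}\,u({\bf x}'),\qquad \lambda=\sqrt{3a}.
\end{equation}
At Newtonian order $W=\int\sigma\,d^3x'/|{\bf x}-{\bf x}'|$, $R=8\pi\Y\sigma$ and $\psi=4\pi a\Y\sigma$. Inserting these in $S_W$ and $S_\psi$ makes both sources known functions. Equations (\ref{dsx}), (\ref{W}) and (\ref{psi}) then integrate to
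\begin{equation}\label{PN}
\begin{split}
W&=\int d^3x'\,\frac{\sigma-S_W/4\pi}{|{\bf x}-{\bf x}'|}+\frac12\partial_t^2\int d^3x'\,\sigma\,|{\bf x}-{\bf x}'|,\qquad
W_i=\int d^3x'\,\frac{T^{0i}}{|{\bf x}-{\bf x}'|},\\
\psi&=\Y\big(4\pi a\sigma+S_\psi-12\pi a^2\,\Y\partial_t^2\sigma\big).
\end{split}
\end{equation}
The integrals converge, because $S_W$ decays exponentially and $S_\psi=O(|{\bf x}|^{-6})$.

Equations (\ref{met}) and (\ref{PN}) give the PN metric of every $f(R,\G)$ theory, for an arbitrary source. It depends on $f$ only through $a$, $a_3$ and $b$. As an illustration, take a static spherical body of mass $M$, at a distance from its surface much larger than $\lambda$. There $W\simeq M/r$ and $\psi\simeq24bM^2/r^6$. The effective PPN parameters are then $\gamma\simeq1$ and $\beta\simeq1-24b/r^4$.

\subsection{The static solution to all orders}

We take $(R,w,p,z)$ as unknowns. The other quantities are given by Eqs.~(\ref{aux}), (\ref{G}) and (\ref{nuP}). Separating the linear parts of Eqs.~(\ref{tt}), (\ref{rr}), (\ref{R}) and (\ref{z}) gives
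\begin{equation}\label{sys}
\begin{aligned}
Dw-a\triangle R&=8\pi\ve\varrho+Q_1, & Q_1&=Dw-a\triangle R-\mathcal E_t,\\
2p-w+2aR'/s&=Q_2, & Q_2&=2p-w+2aR'/s-\mathcal E_r+8\pi P,\\
2D(w-p)-R&=Q_3, & Q_3&=2D(w-p)-\mathcal R,\\
D(z-1)+\tfrac32s^2w&=Q_4, & Q_4&=3(\sqrt B-1)+\tfrac32s^2w .
\end{aligned}
\end{equation}
Each $Q_i$ is at least quadratic in $(R,w,p,z-1,\ve)$. We apply $D$ to the second equation and use $\triangle u=D(u'/s)$. The system is then equivalent to
\begin{equation}\label{sol}
\begin{aligned}
R&=\Y\big(8\pi\ve\varrho+Q_1-DQ_2-Q_3\big), & w&=aR'/s+D^{-1}(8\pi\ve\varrho+Q_1),\\
p&=\tfrac12(w+Q_2)-aR'/s, & z&=1+D^{-1}\big(Q_4-\tfrac32s^2w\big),
\end{aligned}
\end{equation}
where $(D^{-1}u)({\bf x})=\int_0^1t^2u(t{\bf x})\,dt$. At order $\ve^n$ the $Q_i$ contain only lower orders, so this is a recursion.

We check that it never produces a divergent integral. Let $X^l_d$ be the space of radial $C^l$ functions with finite norm
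\begin{equation}
\sum_{|\alpha|\le l}\sup_{\bf x}\,(1+s)^{d+|\alpha|}|\partial^\alpha u|,
\end{equation}
and let $X_d^\infty=\bigcap_lX^l_d$. Multiplication adds the indices $d$, and $s^2$ lowers $d$ by two. On $X^\infty_d$, the operator $s\partial_s$ preserves $d$, while $s^{-1}\partial_s$ raises it by two. Differentiating under the integral shows that $D^{-1}$ is bounded from $X^l_4$ to $X^l_3$ and from $X^l_1$ to $X^l_1$. The operator $\Y$ is bounded on $X^l_4$, since it commutes with derivatives and its kernel decays exponentially.

Suppose that, below order $n$,
\begin{equation}\label{class}
R\in X_4^\infty,\qquad w,p\in X_3^\infty,\qquad z-1\in X_1^\infty .
\end{equation}
Then $B-1$ and $\nu$ have $d=1$, $K$ has $d=3$, $\phi,\xi,\V$ have $d=4$, and $\G,q,y$ have $d=6$. The pressure has compact support. By Eqs.~(\ref{R})--(\ref{rr}), at order $n$ we have $Q_1,Q_2,Q_3\in X^\infty_4$ and $Q_4\in X_1^\infty$. So Eq.~(\ref{sol}) gives (\ref{class}) at order $n$. The solution is unique, because $D$ and $1-3a\triangle$ are injective on these spaces.

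At large distance, both $e^{2\nu}$ and $B$ equal $1-2M/r+O(r^{-2})$, with total mass
\begin{equation}\label{mass}
M=\sum_{n\ge1}M_n\ve^n=\frac12\int_0^\infty(8\pi\ve\varrho+Q_1)\,s^2ds .
\end{equation}
With $\mathcal M(s)=4\pi\int_0^s\varrho\,s^2ds$, the first terms are
\begin{equation}\label{first}
R_1=8\pi\Y\varrho,\qquad w_1=\frac{2\mathcal M}{s^3}+\frac{aR_1'}{s},\qquad p_1=\frac{\mathcal M}{s^3}-\frac{aR_1'}{2s},\qquad \G_2=-8D(w_1p_1).
\end{equation}

We conclude that the weak field series exists and is unique to all orders. Its $n$th coefficient is a continuous homogeneous polynomial of degree $n$ in $\varrho$, obtained from Eq.~(\ref{sol}) by quadratures.

\section{Convergence and divergence of the weak field series}

\subsection{The convergent theories}

Assume $a>0$ and $\mathcal H\equiv0$. Then $(\phi,\G)$ are local coordinates on the $(R,\G)$ plane, and $d\phi\wedge d\xi=0$. Hence $\xi=\xi(\phi)$. By Eq.~(\ref{aux}) also $\V=\V(\phi)$, and
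\begin{equation}\label{deg}
R=\V_\phi-\xi_\phi\,\G,\qquad \V=\frac{\phi^2}{2a}+O(\phi^3).
\end{equation}
This is the scalar-tensor form of these theories \cite{DFT}. For small fields, Eq.~(\ref{deg}) is equivalent to $1+\phi=f_R(R,\G)$.

We use $\zeta=\phi/a$ as unknown in place of $R$. Equations (\ref{sys}) and (\ref{sol}) keep their form with $R\to\zeta$, except that $Q_3$ acquires the term $\V_\phi-\zeta-\xi_\phi\G$. Fix $l\ge4$, and let $\A_d=\{u\in X^l_d:\ su'\in X^l_d\}$. Consider the Banach space of $U=(\zeta,w,p,z-1)$ with
\begin{equation}\label{ban}
\zeta\in X^l_4,\qquad \zeta'/s,\ w,\ p\in\A_3,\qquad z-1\in\A_1 .
\end{equation}
We show that Eq.~(\ref{sol}) loses no derivatives in this space.

First, $\phi$, $B-1$, $z-1$ and $\nu$ lie in the Banach algebra $\A_1$, so analytic functions of them depend analytically on small $U$. Next, $q$ and $y=\xi_\phi q$ lie in $\A_3$, and $q-a\zeta'/s\in\A_4$. Also $K\in X^l_3$, $\G\in X_6^l$, and $\vartheta-s\partial_s$ maps $\A_3$ into $X^l_4$. This gives $Q_1,Q_3\in X_4^l$ and $Q_4\in X^l_1$.

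Equation (\ref{rr}) contains neither $K$ nor $\G$ nor $\vartheta$. Moreover $\phi^2\in\A_4$, and $P\in\A_4$ by Eq.~(\ref{nuP}). Therefore $Q_2\in\A_4$ and $DQ_2\in X^l_4$.

Conversely, let $\zeta=\Y u$ with $u\in X^l_4$. Then $\triangle\zeta=(\zeta-u)/3a\in X^l_4$, so $\zeta'/s=D^{-1}\triangle\zeta\in\A_3$. Here we used $s(D^{-1}v)'=v-3D^{-1}v$. The same identity puts $w,p$ in $\A_3$ and $z-1$ in $\A_1$.

Thus Eq.~(\ref{sol}) has the form $U=\ve U_1+\mathcal T(U,\ve)$. The map $\mathcal T$ is analytic near $(0,0)$ with values in the space (\ref{ban}), and it vanishes there to second order. The analytic implicit function theorem \cite{Deimling} gives a solution $U(\ve)$ that is analytic for small $|\ve|$. By uniqueness of the recursion, its Taylor series is the weak field series. The mass (\ref{mass}) is analytic too.

For $f=R$ the same argument applies with $\phi=\xi=\V=0$ and the third equation of (\ref{sys}) omitted.

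\subsection{The divergent theories}

Assume now that $a>0$ and $\mathcal H\not\equiv0$, or that $a=0$ and $f$ is not linear. We will show that $M_n$ depends on more and more derivatives of $\varrho$ as $n$ grows.

Let $\mathcal D$ be the set of smooth non-increasing profiles that vanish for $s\ge L$. With the $C^\infty$ topology it is a complete metrizable space. The profiles with $\varrho'<0$ on $(0,L)$ are dense in $\mathcal D$, and we fix one of them. We differentiate the series in the direction
\begin{equation}
\delta\varrho=\chi(s)e^{iks},\qquad k\to\infty,
\end{equation}
where $\chi$ is real, smooth and compactly supported in $(0,L)$.

Give $R$ degree one and $\G$ degree two, and define a number $\theta>0$ as follows.
\begin{itemize}
\item If $a>0$, let $h_0$ be the part of lowest degree in the Taylor series of $h=\mathcal H/f_{RR}$, and call this degree $2\theta-2$.
\item If $a=0$, let $H$ be the Hessian matrix of the part of lowest degree of $f-R$, and call this degree $2\theta+2\ge3$.
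\end{itemize}
Both $h_0$ and $H$ are evaluated at $(R_1,\G_2)$. A term $\ve^nk^d$ is given the \emph{weight} $n-\theta d$.

Put ${\sf A}=s\,\delta w'$, ${\sf C}=s\,\delta p'$, ${\sf X}=\delta\phi''$ and ${\sf Y}=\delta\xi''$. In Appendix B we prove that ${\sf A},{\sf C},{\sf X},\delta R$ have weight at least $1$, that ${\sf Y}$ has weight at least $0$, and that $\delta\G$ has weight at least $2$. The parts of exactly these weights satisfy
\begin{equation}\label{lead}
\begin{aligned}
{\sf A}-{\sf X}-4w{\sf Y}&=8\pi\delta\rho, &\qquad \delta R&=2({\sf A}-{\sf C}),\\
2{\sf C}-{\sf A}+2{\sf X}-8p{\sf Y}&=0, & \delta\G&=-8(w{\sf C}+p{\sf A}),
\end{aligned}
\end{equation}
where now $w=\ve w_1$, $p=\ve p_1$ and $\delta\rho=\ve\delta\varrho$. To leading weight, $\delta\nu=-{\sf C}/k^2$. In both cases we will find
\begin{equation}\label{Z}
\delta\nu=-\chi e^{iks}\sum_{j\ge0}\ve^{1+2\theta j}k^{2j-2}Z_j(s)+\text{higher weight},
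\end{equation}
and a point $s_0\in(0,L)$ at which infinitely many $Z_j$ are nonzero.

\subsubsection{The case $a>0$}

By Appendix B, $\delta R$ has no part of weight one, and ${\sf Y}=-k^2\ve^{2\theta-2}h_0\,\delta\G$. Let $\kappa=w_1+p_1$. Equations (\ref{lead}) give
\begin{equation*}
{\sf A}={\sf C},\qquad \delta\G=-8\ve\kappa\,{\sf C},\qquad \tfrac32{\sf C}-4\ve\kappa{\sf Y}=8\pi\delta\rho .
\end{equation*}
Therefore
\begin{equation}\label{C1}
{\sf C}=\frac{16\pi}{3}\,\frac{\delta\rho}{1-\frac{64}{3}h_0\kappa^2\ve^{2\theta}k^2},\qquad
Z_j=\frac{16\pi}3\Big(\frac{64}3h_0\kappa^2\Big)^j .
\end{equation}
Since $R_1>0$, we have $3as^2R_1'=\int_0^s(R_1-8\pi\varrho)s^2ds\ge-2\mathcal M$. By Eq.~(\ref{first}), $\kappa\ge8\mathcal M/3s^3>0$.

It remains to see that $h_0$ does not vanish on all of $(0,L)$. For $s\ge L$, $R_1$ is a positive multiple of $e^{-s/\lambda}/s$. So $h_0$ coincides there with a function analytic on $s>0$. If $h_0$ vanished on $(0,L)$, all its derivatives would vanish at $L$, and it would vanish for $s\ge L$. But for $R_1>0$ the homogeneous polynomial $h_0$ vanishes for only finitely many values of $\G_2/R_1^2$. This ratio tends to infinity with $s$, because $\G_2\sim48M_1^2/s^6$. Hence the point $s_0$ exists.

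As a check, set $\ve\kappa=3M/r^3$ and $f_{R\G}=0$. The pole of Eq.~(\ref{C1}) is then at $-k^2=-r^6/(192M^2f_{\G\G})$, which is the squared mass of the ghost in Eq.~(60) of \cite{DST}.

\subsubsection{The case $a=0$}

Here $w_1=2p_1>0$, $R_1=8\pi\varrho$ and $\G_2=48p_1^2-16R_1p_1$. We suppress the powers of $\ve$, which are fixed by the weights, and define
\begin{equation}
{\bf e}=(1,-16p_1)^T,\qquad J={\rm diag}(3,-192p_1^2).
\end{equation}
Equations (\ref{lead}) become
\begin{equation*}
(\delta R,\delta\G)^T=8\pi\delta\rho\,{\bf e}+J({\sf X},{\sf Y})^T,\qquad {\sf C}=4\pi\delta\rho-\tfrac12({\sf X},{\sf Y})\,{\bf e},
\end{equation*}
while $({\sf X},{\sf Y})^T=-k^2H(\delta R,\delta\G)^T$. Hence
\begin{equation}
{\sf C}=4\pi\delta\rho\big[1+k^2{\bf e}^TH(1+k^2JH)^{-1}{\bf e}\big].
\end{equation}
This gives $Z_0=4\pi$ and $Z_{j+1}=4\pi(-1)^j\mu_j$, where $\mu_j={\bf e}^TJ^{-1}(JH)^{j+1}{\bf e}$. By the Cayley-Hamilton theorem,
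\begin{equation}\label{CH}
\mu_{j+1}={\rm tr}(JH)\,\mu_j-\det(JH)\,\mu_{j-1}\quad(j\ge0),\qquad \mu_{-1}={\bf e}^TJ^{-1}{\bf e}=-1 .
\end{equation}
All these quantities are homogeneous polynomials in $(R_1,p_1)$. The ratio $R_1/p_1$ goes continuously from $6$ at the centre to $0$ at $s=L$. So a nonzero homogeneous polynomial is nonzero somewhere in $(0,L)$.

If $\det H$ is a nonzero polynomial, take $s_0$ where it does not vanish. Two consecutive zeros of $\mu_j(s_0)$ would then give $\mu_{-1}=0$ by Eq.~(\ref{CH}). Hence infinitely many $\mu_j(s_0)$ are nonzero.

If $\det H\equiv0$, then $\mu_j=\mu_0\,[{\rm tr}(JH)]^j$, and we must show that neither factor is the zero polynomial. The substitution $p_1\to R_1/3-p_1$ leaves $\G_2$, and hence $H$, unchanged.
\begin{itemize}
\item Suppose ${\rm tr}(JH)=3(H_{RR}-64p_1^2H_{\G\G})\equiv0$. The substitution gives $H_{\G\G}=H_{RR}=0$, and $\det H\equiv0$ gives $H_{R\G}=0$.
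\item Suppose $\mu_0={\bf e}^TH{\bf e}\equiv0$. As $H$ has rank at most one, $H{\bf e}=0$. That is, $H_{RR}=16p_1H_{R\G}$ and $H_{R\G}=16p_1H_{\G\G}$. The substitution again gives $H=0$.
\end{itemize}
Both contradict the definition of $H$. So the point $s_0$ exists in this case too.

\subsubsection{Divergence of the total mass}

In Appendix A we prove, order by order in $\ve$, that
\begin{equation}\label{law}
\delta M=4\pi\ve\int_0^\infty e^\nu\,\delta\varrho\;s^2ds .
\end{equation}
Differentiate once more and insert Eq.~(\ref{Z}). At a fixed order in $\ve$, a higher weight means a lower power of $k$. For $n=2+2\theta j$ we thus obtain
\begin{equation}\label{d2}
d^2M_n\big[\chi e^{iks},\chi e^{-iks}\big]=-4\pi k^{2j-2}\int Z_j\chi^2s^2ds+O(k^{2j-3}).
\end{equation}

We now apply a Baire category argument, in the spirit of the generic divergence theorems for normal forms \cite{PM}. Let $\gamma_n$ be any positive sequence. The sets
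\begin{equation}
\mathcal K_C=\{\varrho\in\mathcal D:\ |M_n(\varrho)|\le C\gamma_n\ \text{for all }n\}
\end{equation}
are closed. Suppose that one of them has an interior point $\varrho$. We may assume $\varrho'<0$ on $(0,L)$. Let $I\subset(0,L)$ be a closed interval centred at the corresponding point $s_0$.

There is an integer $l$ such that $\varrho+v\in\mathcal K_C$ for every real $v$ supported in $I$ with $\|v\|_{C^l}$ small enough. For such $v$, the polynomial $t\mapsto M_n(\varrho+tv)$ has degree at most $n$ and is bounded by $C\gamma_n$ on $[-1,1]$. Its second derivative at $0$ is therefore bounded independently of $v$, and
\begin{equation*}
|d^2M_n[v,v]|\le C_n\|v\|_{C^l}^2 ,
\end{equation*}
with $l$ independent of $n$. Applying this to the real and imaginary parts of $\chi e^{iks}$ shows that the left side of Eq.~(\ref{d2}) is $O(k^{2l})$.

Choose $j>l+1$ with $Z_j(s_0)\neq0$, and $\chi$ concentrated near $s_0$. Then the right side of Eq.~(\ref{d2}) grows faster than $k^{2l}$, a contradiction. So each $\mathcal K_C$ is nowhere dense.

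Collecting the results of this section, we have proved the following.

\medskip
\noindent{\bf Theorem.} {\it Let $f$ be real analytic near $(0,0)$, with $f(0,0)=0$, $f_R(0,0)=1$ and $f_{RR}(0,0)\ge0$.

(i) Suppose that $f$ is linear, or that $f_{RR}(0,0)>0$ and $f_{RR}f_{\G\G}-f_{R\G}^2\equiv0$. For every smooth radial profile $\varrho$ of compact support and every $l\ge4$, the weak field series converges in the space (\ref{ban}) for small $|\ve|$. Its sum is an exact, regular, asymptotically flat solution.

(ii) For every other $f$ and every positive sequence $\gamma_n$, the profiles with $\sup_n|M_n|/\gamma_n<\infty$ form a meagre subset of $\mathcal D$.}
\medskip

Take $\gamma_n=(n!)^n$ in case (ii). For a generic profile, the series of the mass then has zero radius of convergence, and its coefficients are not bounded by $C^n$ times any fixed power of $n!$. In particular it is not Borel summable.

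\section{Two special cases: $f(R)$ and $f(\mathcal G)$ gravities}

\subsection{$f(R)$ gravity}

Here $\mathcal H\equiv0$. For nonlinear $f$, the series converges for all bodies exactly when $f_{RR}(0)>0$. The Starobinsky model $R+\frac12aR^2$ thus has a convergent expansion, whereas $R+R^3$ does not.

Convergence is easily destroyed by Gauss-Bonnet terms. For $R+\frac12aR^2+bR\G+\frac12\alpha\G^2$ with $a>0$, it holds only if $b^2=a\alpha$. The coefficient $\alpha$ does not appear in the PN metric (\ref{PN}), so the PN limit cannot tell the convergent theories from the divergent ones.

\subsection{$f(\mathcal G)$ gravity}

For the Lagrangian $R+f(\G)$ with $f$ nonlinear, part (ii) of the Theorem applies. We now show that the series also diverges in vacuum, when it is written in terms of the measured mass $M$. No density profile is involved in this statement.

Write $\xi=\alpha\G^m+O(\G^{m+1})$, with $\alpha\ne0$ and $m\ge1$. We use the coordinate $r$ and expand in $M$, with $w=2M/r^3+o(r^{-3})$. For $\phi=\rho=P=0$, Eqs.~(\ref{G})--(\ref{rr}) determine each coefficient from the lower ones. The nonlinear terms decay faster than $r^{-3}$, so every coefficient is a polynomial in $1/r$.

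To find the highest power in each polynomial, give $M^nr^{-d}$ the index $d-(3+1/m)n$. Suppose that $w$ and $p$ have index at most $-1/m$, as they do at first order. Then the indices of $\G$, $\xi$, $y$, $B-1$ and $\V$ are at most $-2/m$, $-2$, $0$, $-2-1/m$ and $-2-2/m$. Equations (\ref{tt}) and (\ref{rr}) return the same bound for $w$ and $p$ at the next order, so it holds at all orders.

With $u=4y$, the terms of maximal index satisfy
\begin{equation}\label{top}
w=\frac{2M}{r^3(1-u)},\qquad p=\frac{M}{r^3(1-u)^2},\qquad \G=-8(3+\vartheta)(wp),\qquad u=\frac{4\alpha}{r}\,\partial_r\G^m .
\end{equation}
Let $\eta=6m+2$ and $\tau=-4\alpha(16M^2)^m/r^\eta$, and expand
\begin{equation*}
u=\sum_{j\ge1}u_j\tau^j,\qquad (1-u)^{-3}=\sum_{j\ge0}c_j\tau^j,\qquad \Big[\sum_{j\ge0}(3+\eta j)c_j\tau^j\Big]^m=\sum_{j\ge0}g_j\tau^j .
\end{equation*}
Then $\G=16M^2r^{-6}\sum_j(3+\eta j)c_j\tau^j$, and the last equation of (\ref{top}) becomes
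\begin{equation}
u_{j+1}=(6m+\eta j)\,g_j .
\end{equation}
For $f=-c\,\G^2$ the first term gives $B=1-2M/r-4608\,cM^3/r^9+\dots$. This agrees with Eq.~(6) of \cite{Cardoso}, whose Lagrangian is equivalent to ours at first order in $c$.

By induction all the coefficients are positive, so $g_j\ge(3+\eta j)c_j$ and $c_j\ge3u_j$. Consequently
\begin{equation}
u_{j+1}\ge3\eta^2j^2u_j,\qquad u_j\ge[(j-1)!]^2 .
\end{equation}
For $n=1+2mj$, the coefficient $p_n$ of $M^n$ in the curvature $p$ is therefore a polynomial in $1/r$ of degree $d_j=3+\eta j$. Its leading coefficient $\Lambda_j$ obeys
\begin{equation}
|\Lambda_j|\ge(4\cdot16^m|\alpha|)^j\,[(j-1)!]^2 .
\end{equation}

P\'olya's inequality \cite{Polya} states that a polynomial of degree $d$ with leading coefficient $\Lambda$ has modulus at most $C$ on a subset of $\mathbb R$ of measure at most $4(C/|\Lambda|)^{1/d}$. So the set of values of $1/r$ for which $|p_n|\le C^n$ for all $n$ has measure at most
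\begin{equation*}
4\big(C^{1+2mj}/|\Lambda_j|\big)^{1/d_j}=O(j^{-2/\eta})
\end{equation*}
for every $j$. It is thus a null set, and so is the union of these sets over integer $C$.

To sum up, in every theory $R+f(\G)$ with $f$ analytic and nonlinear, the expansion of the vacuum field in powers of $M$ has zero radius of convergence at almost every $r$.

\section{Conclusions}

We have carried the solution of the weak field equations of $f(R,\G)$ gravity from Newtonian to PN order for arbitrary sources, and to all orders for static spherical bodies. For the latter, the convergence of the series is decided by $f$ alone. Besides GR, the convergent theories are exactly those with $f_{RR}(0,0)>0$ and a vanishing Hessian determinant. In these theories the series also proves the existence of exact stellar solutions.

In every other theory there is a mode whose mass becomes infinite in the flat limit. The weak field series expands its propagator in powers of $k^2$, as in Eq.~(\ref{C1}), and so loses derivatives without bound.

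The results have the following limits. The PN solution for moving sources is a formal expansion in the usual sense, and convergence is proved only for static spherical bodies. Part (ii) of the Theorem concerns generic smooth profiles, so special profiles may behave better. Divergence of the vacuum series is proved only for $R+f(\G)$. Finally, a divergent series can still be asymptotic to an exact solution, and we have not settled whether this happens here.

\appendix

\section{The variation of the mass}

Equation (\ref{law}) is a form of the first law for static fluid bodies \cite{Iyer}. We derive it for the present theories. Let $N=e^\nu$, and let a dot denote the derivative with respect to proper radial length $\ell$. Then $\dot r=\sqrt B$ and $r^2d\ell=s^2ds$. Equation (\ref{tt}) is $\mathcal C=8\pi r^2\rho$, with
\begin{equation*}
\mathcal C=F(1-\dot r^2-2r\ddot r)-(r^2\dot F)^{\displaystyle\cdot}-4[(1-\dot r^2)\dot\xi]^{\displaystyle\cdot}-\tfrac12r^2\V .
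\end{equation*}
The curvature invariants satisfy
\begin{equation*}
\tfrac12Nr^2R=N(1-\dot r^2-2r\ddot r)-(r^2\dot N)^{\displaystyle\cdot},\qquad \tfrac12Nr^2\G=-4[(1-\dot r^2)\dot N]^{\displaystyle\cdot}.
\end{equation*}
Since $f=FR+\xi\G-\V$, the Lagrangian $\frac12Nr^2f$ equals, up to a total derivative,
\begin{equation*}
\mathcal L=NF(1+\dot r^2)+2r\dot r(NF)^{\displaystyle\cdot}+r^2\dot N\dot F+4(1-\dot r^2)\dot N\dot\xi-\tfrac12Nr^2\V .
\end{equation*}
Moreover,
\begin{equation*}
N\mathcal C=\mathcal L-(N\Pi)^{\displaystyle\cdot},\qquad \Pi=\frac{\partial\mathcal L}{\partial\dot N}=2Fr\dot r+r^2\dot F+4(1-\dot r^2)\dot\xi .
\end{equation*}

We vary a solution at fixed $s$. In $\delta(\mathcal L\,d\ell)$, the bulk terms in $\delta F$ and $\delta\xi$ cancel by Eq.~(\ref{aux}). By the field equations, the remaining bulk terms are $8\pi\rho\,\delta N\,r^2d\ell-8\pi NP\,\delta(r^2d\ell)$. The second of these vanishes, because $r^2d\ell=s^2ds$ is fixed. Hence
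\begin{equation*}
\delta(N\mathcal C\,d\ell)=8\pi\rho\,\delta N\,s^2ds+d\Theta,
\end{equation*}
where
\begin{equation*}
\begin{split}
\Theta&=-N\delta\Pi+\frac{\partial\mathcal L}{\partial\dot r}\delta r+\frac{\partial\mathcal L}{\partial\dot F}\delta F+\frac{\partial\mathcal L}{\partial\dot\xi}\delta\xi\\
&=-2NFr\,\delta\dot r-N\delta\big[r^2\dot F+4(1-\dot r^2)\dot\xi\big]+\big[2r(NF)^{\displaystyle\cdot}-8\dot r\dot N\dot\xi\big]\delta r+\dot N\big[r^2\delta F+4(1-\dot r^2)\delta\xi\big].
\end{split}
\end{equation*}
On the other hand $N\mathcal C\,d\ell=8\pi N\rho\,s^2ds$, so $d\Theta=8\pi N\delta\rho\,s^2ds$.

At the centre $\Theta=0$. At infinity, Eq.~(\ref{class}) gives $\delta r=O(1)$, $\dot N=O(s^{-2})$, $\phi,\xi=O(s^{-4})$ and $\dot r=1-M/s+O(s^{-2})$. Only the first term of $\Theta$ survives, and $\Theta\to2\delta M$. Integration gives Eq.~(\ref{law}). Every step holds order by order in $\ve$.

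\section{The high frequency expansion}

Consider families of functions with an asymptotic expansion $e^{iks}\sum_{d\le d_0}k^du_d(s)$, with smooth amplitudes supported in the support of $\chi$. We require that, in any given norm $X^l_d$ used above, the remainder be smaller than any given power of $1/k$ once enough terms are kept.

This class is preserved by differentiation and by multiplication by smooth functions. It is also preserved by $D^{-1}$, $\Y$ and $\int_s^\infty$. Indeed, each of these inverts a differential operator whose leading coefficient does not vanish for $s>0$. One solves for the amplitudes recursively and applies the bounded inverse to the residual. By Eq.~(\ref{sol}), the variation of every coefficient of the series belongs to this class.

A derivative lowers the weight by at most $\theta$. Inverting an operator of order one or two raises it by $\theta$ or $2\theta$. We claim the following lower bounds on the weights:
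\begin{equation}\label{wts}
\begin{array}{c|c|c|c|c|c}
\delta R&\delta\G&\delta w,\ \delta p&\delta\phi,\ \delta z,\ \delta\nu&\delta\xi&\delta P\\\hline
1&2&1+\theta&1+2\theta&2\theta&2+\theta
\end{array}
\end{equation}
We argue by induction on the order $n$ in $\ve$. Assume (\ref{wts}) below order $n$.

The background fields are $O(\ve)$, so the variation of a nonlinear term at order $n$ involves only lower orders. The hydrostatic equation gives $\delta P'$ weight at least $2$, which is the bound for $\delta P$. We use $\delta\V=R\,\delta\phi+\G\,\delta\xi$. Then Eqs.~(\ref{tt}), (\ref{rr}), (\ref{R}) and (\ref{G}) give, at order $n$,
\begin{equation}\label{lin}
\begin{aligned}
D\delta w-\triangle\delta\phi&=8\pi\delta\rho+4\ve w_1\delta\xi''+\{1\},\\
2\delta p-\delta w+2\delta\phi'/s&=8\ve p_1\delta\xi'/s+\{1+\theta\},\\
\delta R-2D(\delta w-\delta p)&=\{1\},\\
\delta\G&=-8\ve s(w_1\delta p'+p_1\delta w')+\{2\}.
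\end{aligned}
\end{equation}
Here $\{x\}$ denotes terms of weight strictly greater than $x$. To verify these remainders, note that each omitted term, other than $\delta P$, has a background factor $O(\ve)$. In the first line this factor multiplies $\delta\xi$, $\delta\xi'$, or a quantity of weight at least $1$. In the second line it multiplies $\delta\xi$ or a quantity of weight at least $1+\theta$. The exceptions are further terms in $\delta\xi''$ and $\delta\xi'$, respectively, and these carry $\ve^2$. The last two lines contain only $\delta w$, $\delta p$, their first derivatives, and $\delta z$.

The last line of (\ref{lin}) proves the bound for $\delta\G$. Eliminating $\delta w$ and $\delta p$ from the first three lines shows that
\begin{equation}\label{key}
\delta R-3\triangle\delta\phi\quad\text{has weight at least }1 .
\end{equation}

For $a>0$ we use the exact relations
\begin{equation*}
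\delta R=\frac{\delta\phi-f_{R\G}\,\delta\G}{f_{RR}},\qquad \delta\xi=\frac{f_{R\G}}{f_{RR}}\,\delta\phi+h\,\delta\G .
\end{equation*}
By (\ref{key}), $(a^{-1}-3\triangle)\delta\phi$ has weight at least $1$, so $\delta\phi$ has weight at least $1+2\theta$. Then $\delta R$ has weight at least $2$. Also $\delta\xi$ has weight at least $2\theta$, with leading part $\ve^{2\theta-2}h_0\,\delta\G$.

For $a=0$ we use
\begin{equation*}
\delta\phi=f_{RR}\,\delta R+f_{R\G}\,\delta\G,\qquad \delta\xi=f_{R\G}\,\delta R+f_{\G\G}\,\delta\G .
\end{equation*}
The functions $f_{RR}$, $f_{R\G}$, $f_{\G\G}$ are of order $\ve^{2\theta}$, $\ve^{2\theta-1}$, $\ve^{2\theta-2}$, with coefficients given by $H$. (For $2\theta=1$, $H_{\G\G}=0$.) As $f_{RR}=O(\ve)$, the order $n$ of $\delta\phi$ involves only lower orders of $\delta R$, so its bound follows. Then (\ref{key}) gives the bound for $\delta R$, and hence that for $\delta\xi$.

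In both cases, the first two lines of (\ref{lin}) now give the bounds for $\delta w$ and $\delta p$. Equations (\ref{z}) and (\ref{nuP}) give those for $\delta z$ and $\delta\nu$, together with $\delta\nu''=s\,\delta p'+\{1\}$. This completes the induction.

Finally, apply $s\partial_s$ to the second line of (\ref{lin}), and keep the terms of lowest weight in all four lines. The result is Eq.~(\ref{lead}).

\end{document}
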